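# Projectivity in algebraic cobordism over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** González and Karu proved that, in characteristic zero, Levine–Morel algebraic cobordism is unchanged if the sources of its cycles are not required to be quasi-projective. We prove this over every perfect field after inverting the exponential characteristic. We show that it fails, even rationally, over every imperfect field. We also prove that the Levine–Morel cobordism ring of every field is the Lazard ring, with integer coefficients. The proofs use neither weak factorization nor resolution of singularities in positive characteristic.

## 1. Introduction

Let $k$ be a field of exponential characteristic $p$, so $p=1$ in characteristic zero. Schemes are separated and of finite type over $k$. "Smooth" and "strict normal crossings" (snc) are meant relative to $k$.

The group $\Omega_*(X)$ of Levine and Morel [LM] is generated by proper maps to $X$ from smooth quasi-projective varieties equipped with line bundles. Omitting quasi-projectivity gives a group $\hat\Omega_*(X)$ and a natural map
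$$\phi_X:\Omega_*(X)\longrightarrow\hat\Omega_*(X).$$
The double point presentation of [LP] gives a similar map $\psi_X:\omega_*(X)\to\hat\omega_*(X)$.

### Previous results

González and Karu [GK, Theorems 1.1 and 5.1] proved that $\psi_X$ and $\phi_X$ are isomorphisms in characteristic zero. Their proof uses principalization by smooth blow-ups and weak factorization. I know of no later result that weakens the hypothesis on $k$.

Levine and Morel proved that the map $\mathbb L\to\Omega_*(k)$ from the Lazard ring is injective for every field and bijective in characteristic zero [LM, §4.3]. For derived cobordism over any field, Annala [An] proved bijectivity in dimensions at most two after inverting $p$. The corresponding coefficient ring of the motivic spectrum $MGL$ is known over all fields, by Hoyois [Ho] with $p$ inverted and by Bachmann and Hopkins integrally (see [CD]). However, Levine's comparison of $MGL$ with $\Omega$ [Le] assumes characteristic zero.

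### New results

For a prime $\ell$, consider the following condition on $k$.

**(Alt$_\ell$)** For every integral projective scheme $P$ and closed subset $Z\subsetneq P$, there is a generically finite surjection $T\to P$ of degree prime to $\ell$, with $T$ smooth, connected and projective, such that the preimage of $Z$ lies in an snc divisor.

By Gabber's theorem [IT, Theorem 2.1], it holds when $k$ is perfect and $\ell\ne p$.

**Theorem A.** *If $k$ is perfect, then for every $X$ the map*
$$\phi_X:\Omega_*(X)[1/p]\longrightarrow\hat\Omega_*(X)[1/p]$$
*is an isomorphism. More precisely, $\phi_X\otimes\mathbb Z_{(\ell)}$ is an isomorphism whenever* (Alt$_\ell$) *holds.*

**Theorem B.** *Over every imperfect field there is a smooth proper threefold $Y$ that admits no surjection from a smooth projective variety. Neither $\phi_Y\otimes\mathbb Q$ nor $\psi_Y\otimes\mathbb Q$ is surjective.*

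Thus $\phi_X[1/p]$ is an isomorphism for all $X$ if and only if $k$ is perfect.

**Theorem C.** *For every field $k$, the map $\mathbb L\to\Omega_*(k)$ is an isomorphism.*

In particular, $\hat\Omega_*(k)[1/p]\cong\mathbb L[1/p]$ for perfect $k$.

For $p=1$, Theorem A is the theorem of González and Karu. Its double point form then follows: $\psi_X$ is injective because $\omega_*\cong\Omega_*$, and surjective by the elementary Lemma 3.2 of [GK].

Two limits should be stated. First, over perfect fields of positive characteristic I treat $\phi$ and make no claim about $\psi$. Second, Theorem A at the prime $p$ is conditional on (Alt$_p$). That condition follows from the projective resolution of pairs announced in December 2026; see [CD, Hypothesis 1.1 and the discussion after it]. Granting that announcement, Theorem A holds integrally, with no need for smooth centres or weak factorization. Nothing below depends on the announcement.

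### Method

As in [GK], we invert $\phi$ by lifting the fundamental class of each smooth $Y$. We cut out an enlarged graph of a rational map $Y\dashrightarrow(\mathbb P^1)^M$, alter the target, and localize an Euler class on the resulting quasi-projective zero scheme. Altering an ambient projective space is also an idea used in [An].

Theorem B uses Hironaka's non-projective threefold, with its special fibres placed at inseparable points. Theorem C combines Riemann–Roch without denominators with a geometric form of Quillen's cyclic power argument [Q2]. At the prime $p$, jets replace cyclic powers.

## 2. Preliminaries over any field

Write $\boxplus,\boxminus$ for sum and difference in the universal formal group law, and $[m]u$ for the $m$-fold sum. We have
$$x\boxminus y=(x-y)\mu(x,y),\qquad \mu(x,0)=1,$$
for a power series $\mu$ over $\mathbb L$.

The graded $\mathbb L$-module $\hat\Omega_*(X)$ is generated by isomorphism classes of cycles $[f:Y\to X,L_1,\dots,L_r]$, of degree $\dim Y-r$. Here $Y$ is smooth and connected, $f$ is proper, and the line bundles $L_i$ are unordered. Disconnected sources denote sums. Put $1_Y=[\mathrm{id}_Y]$, and let $c_1(L)$ append the pull-back of $L$ to a cycle. The relations are the following, together with their images under first Chern operators and proper push-forward.

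- **(Dim)** $c_1(\pi^*L_1)\cdots c_1(\pi^*L_r)1_Y=0$ if $\pi:Y\to S$ is a smooth map of smooth schemes and $r>\dim S$.
- **(Sect)** $c_1(\mathcal O(D))1_Y=[D\to Y]$ if $D$ is a smooth, possibly empty, divisor.
- **(FGL)** $c_1(L\otimes M)1_Y=(c_1(L)\boxplus c_1(M))1_Y$.

Requiring all these smooth schemes to be quasi-projective defines $\Omega_*(X)$.

Both theories have proper push-forwards, smooth quasi-projective pull-backs and external products, defined on cycles. They vanish in negative degrees, so power series in first Chern operators act on them. Both map to Chow groups, with $\mathbb L_{>0}$ acting as zero.

The letter $H$ denotes either theory. When $H=\Omega$, schemes whose fundamental classes occur are understood to be quasi-projective. We often omit pull-backs of bundles and push-forwards along closed immersions from the notation.

**Lemma 2.1.**
(a) *If $k$ is infinite, $\Omega_*(X)$ is generated over $\mathbb L$ by cycles without line bundles, and the degree identifies $\Omega_0(k)$ with $\mathbb Z$.*

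(b) *Let $K/k$ be a directed union of finite separable extensions of degree prime to $\ell$. After localization at $\ell$, the kernel and cokernel of $\phi_X$, and the cokernel of $\mathbb L\to\Omega_*(k)$, inject into their counterparts over $K$.*

*Proof.* If $k'/k$ is separable of degree $m$, then $\operatorname{Spec}k'$ is a smooth divisor of degree $m$ in $\mathbb P^1$. The relations give $[\operatorname{Spec}k']=m$.

For (a), write each line bundle as a difference of very ample ones. Apply (FGL), Bertini and (Sect), and induct on the dimension of the source.

For (b), base change to $k'$ followed by forgetting the $k'$-structure is multiplication by $m$. Every cycle and relation over $K$ is defined over a finite subextension. ∎

For a power series $f(z)$ put
$$I(f;x)=\sum_{i=1}^r\frac{f(x_i)}{\prod_{j\ne i}(x_j\boxminus x_i)}.$$
Up to the sign $(-1)^{r-1}$, this is the ordinary divided difference of $f(z)\mu(z,z)/\prod_j\mu(x_j,z)$. Hence it is a symmetric power series, and
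$$I(z^{r-1+j};x)=(-1)^{r-1}h_j(x)+(\text{terms of order}>j)\qquad(j\ge0),\tag{2.1}$$
where $h_j$ is the complete symmetric polynomial. It follows that every symmetric series is a power series over $\mathbb L$ in $I(z^r;x),\dots,I(z^{2r-1};x)$. Modulo $\mathbb L_{>0}$, the error term in (2.1) vanishes, and $I(z^m;x)=0$ for $m<r-1$.

Let $\pi:\mathbb P(E)\to Y$ be the bundle of lines in $E$, and put $\zeta=c_1(\mathcal O(-1))$. The next formula is Quillen's [Q1]. We derive it from the defining relations.

**Lemma 2.2.** *Let $Y$ be smooth, and let $E$ have a full flag with line quotients $L_i$. Put $x_i=c_1(L_i)$. Then*
$$\pi_*(f(\zeta)1_{\mathbb P(E)})=I(f;x)1_Y\quad\text{in }H_*(Y).$$

*Proof.* Given any extension $0\to E'\to E\to E''\to0$, push it out on $Y\times\mathbb P^1$ along the map $E'\to E'\boxtimes\mathcal O(1)$ given by a nonzero linear form. The resulting bundle has fibres $E$ and $E'\oplus E''$ at two rational points. By (Sect), these two bundles give the same left side. So we may assume $E=\bigoplus L_i$.

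Cutting by coordinate hyperplanes gives
$$\prod_{j\ne i}(x_j\boxminus\zeta)1=[\mathbb P(L_i)],\qquad \prod_j(x_j\boxminus\zeta)1=0.$$
Let $\Delta(x)=\prod_{i\ne j}(x_j\boxminus x_i)$. The power series
$$\Delta f(z)-\sum_i\frac{\Delta f(x_i)}{\prod_{j\ne i}(x_j\boxminus x_i)}\prod_{j\ne i}(x_j\boxminus z)$$
vanishes at each $z=x_i$, so it is divisible by $\prod_j(x_j\boxminus z)$. Hence $\Delta(x)$ kills the difference of the two sides of the lemma.

Apply this to $Y\times\prod\mathbb P^{N_i}$ and the bundles $L_i\boxtimes\mathcal O_i(1)$. Let $m_N\in H_*(Y)$ be the push-forward of the difference, and put $m(t)=\sum_Nm_Nt^N$. By (Sect), applying $c_1(\mathcal O_i(1))$ lowers $N_i$ by one. Therefore
$$\Delta(x\boxplus t)\,m(t)=0\quad\text{in }H_*(Y)[[t_1,\dots,t_r]].$$
By (Dim), the ideal $(x_1,\dots,x_r)^{\dim Y+1}$ kills $m(t)$. So $\Delta(t)^{\dim Y+1}m(t)=0$. Multiplication by $t_i-t_j$ is injective on power series with coefficients in any module. Thus $m(t)=0$, and $m_0=0$ is the assertion. ∎

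**Lemma 2.3.** *If $F=\bigoplus_{j=1}^rL_j$ has a nowhere vanishing section on a smooth scheme $P$, then $c_1(L_1)\cdots c_1(L_r)1_P=0$ in $H_*(P)$.*

*Proof.* Put $x_j=c_1(L_j)$. We assume that $F$ has a partial flag $\mathcal O=F_1\subset\dots\subset F_m$, with line quotients of Chern classes $y_1=0,y_2,\dots,y_m$. We use descending induction on $m$, for all $P$ at once.

If $m=r$, Lemma 2.2 gives $I(f;x)1_P=I(f;y)1_P$ for all $f$. By (2.1), $\prod x_j\,1_P=\prod y_j\,1_P=0$.

If $m<r$, the assertion holds on $\pi:\mathbb P(F/F_m)\to P$ by induction. By (Sect), this scheme has class $\prod_{i\le m}(y_i\boxminus\zeta)1$ in $\mathbb P(F_m\oplus F/F_m)$. Lemma 2.2 and the first step of its proof give
$$\pi_*(\zeta^{r-m-1}1)=I\Big(z^{r-m-1}\prod_{i\le m}(y_i\boxminus z);x\Big)1_P.$$
The series on the right has constant term $\pm1$, so it is invertible. Applying $\prod x_j$ proves the assertion on $P$. ∎

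**Lemma 2.4** (cf. [LM, §3.2]). *Let $b:\tilde P\to P$ be the blow-up of a smooth scheme along a smooth centre $C$ with normal bundle $N$. Then*
$$b_*1_{\tilde P}=1_P+\pi_*\Big(\frac{\boxminus\zeta}{\zeta}\,1_{\mathbb P(N\oplus\mathcal O)}\Big)\quad\text{in }H_*(P).$$

*Proof.* On $\mathrm{Bl}_{C\times0}(P\times\mathbb P^1)$, let $\beta$ be the Chern operator of the exceptional divisor $\mathbb P(N\oplus\mathcal O)$, and let $\tau=c_1(\mathcal O_{\mathbb P^1}(1))$. Then $\tau\beta1=0$, so $[\tilde P]=(\tau\boxminus\beta)1=\tau1+(\boxminus\beta)1$. Apply (Sect) and push forward to $P$. ∎

**Lemma 2.5.** *Let $k$ be infinite. Given finitely many vector bundles on $X$, the module $\Omega_*(X)$ is generated by cycles on which they all have full flags.*

*Proof.* By iteration, it suffices to express $1_Y$ by cycles on which one given nonzero bundle $E$ has a line subbundle. We induct on $\dim Y$.

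For large $m$, the sections of $E(m)$ generate first-order jets. So a general section is transverse to zero, with smooth zero scheme $C$. On $\mathrm{Bl}_CY$ the bundle $E$ has a line subbundle. In the correction term of Lemma 2.4, write $1_{\mathbb P(N\oplus\mathcal O)}=\pi^*1_C$ and apply the induction hypothesis to $1_C$. ∎

**Characteristic classes.** Let $k$ be infinite and let $E$ have rank $r$ on $X$. Express a symmetric series $f(x)$ in terms of $I(z^j;x)$, $r\le j<2r$, and substitute the operators $\pi_*\zeta^j\pi^*$. This defines $f(E)$ on $\Omega_*(X)$.

By Lemma 2.2, on a cycle where $E$ has a flag, $f(E)$ acts as $f$ of the Chern roots. By Lemma 2.5, this property characterizes $f(E)$. Hence the splitting principle and the Whitney formula hold, $f(E)$ depends only on the class of $E$ in $K^0(X)$, and Lemma 2.2 holds in $\Omega$ for all bundles.

By an *operator on $X$* we mean a power series in Chern classes of finitely many bundles on $X$, with coefficients in $\Omega_*(k)$, acting on $\Omega_*(X')$ for all $X'\to X$. Operators form a commutative ring $R(X)$. They commute with proper push-forward and open restriction. In terms of Chern roots, put
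$$e(E)=\prod x_i,\qquad e_z(E)=\prod(x_i\boxminus z)\in R(X)[[z]].$$
Then $e_{c_1(L)}(E)=e(E\otimes L^{-1})$. This operator vanishes if $L$ is a subbundle of $E$.

## 3. Monomial maps

In this section $k$ is infinite. Let $T$ be smooth and quasi-projective, with an snc divisor $B$ whose components are $B_i$.

Call $g:Z\to T$ *monomial* if $Z$ is covered by open sets, each mapped isomorphically onto an open subscheme either of $T$ or of an effective divisor supported on $B$. These two cases give a decomposition $Z=Z^0\sqcup Z^1$. The components of $Z^0$ are open in $T$, because $Z$ is separated.

Let $Z_\alpha$ be the reduced irreducible components of $Z^1$, with multiplicities $m_\alpha$. Again by separatedness, $Z_\alpha$ is open in some $B_{i(\alpha)}$. In particular, it is smooth and quasi-projective.

The scheme $Z_\alpha$ is open and closed in $g^{-1}B_{i(\alpha)}$. Using the canonical section, glue $g^*\mathcal O(B_{i(\alpha)})$ near $Z_\alpha$ to the trivial bundle away from $Z_\alpha$. This gives a line bundle $\mathcal O(Z_\alpha)$ on $Z$ with a section $t_\alpha$ whose zero scheme is $Z_\alpha$. The normal bundle of $g$ on $Z^1$ is $N_g=\bigotimes\mathcal O(Z_\alpha)^{m_\alpha}$.

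Let a variable $u_\alpha$ act as $c_1(\mathcal O(Z_\alpha))$. By (Sect), $u_\beta[Z_\alpha]=[Z_\alpha\cap Z_\beta]=u_\alpha[Z_\beta]$ for $\alpha\ne\beta$. The ideal $(u)\subset R(Z)[[u]]$ is presented by the Koszul relations. So there is a well-defined $R(Z)[[u]]$-linear map
$$\langle\ \rangle:(u)\to\Omega_*(Z^1),\qquad \Big\langle\sum a_\alpha u_\alpha\Big\rangle=\sum a_\alpha[Z_\alpha].$$
Put $\nu=\boxplus_\alpha[m_\alpha]u_\alpha$. If $Z$ is a divisor in $T$, then $\langle\nu\rangle$ is its Levine–Morel divisor class. In that case $\langle a\rangle$ pushes forward to $a1_T$ whenever the coefficients of $a$ come from $T$.

For a vector bundle $V$ on $Z$, define
$$[Z,V]=e(V)1_{Z^0}+\langle e(V)-e_\nu(V)\rangle\in\Omega_*(Z).$$
This depends on $V$ only through its class in $K^0(Z)$. Call $V$ *admissible* if $N_g$ is a subbundle of $V|_{Z^1}$. In that case
$$e_\nu(V)\text{ acts as zero over }Z^1,\qquad \langle e(V)-e_\nu(V)\rangle=e(V/N_g)\langle\nu\rangle.\tag{3.1}$$
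The second identity holds because $(e(V)-e_z(V))/z$ takes the value $e(V/N_g)$ at $z=c_1(N_g)$.

A closed subscheme $Z'\subset Z^1$ that is monomial over $T$ is cut out by the section $\prod t_\alpha^{m'_\alpha}$ of $\mathcal O(Z'):=\bigotimes\mathcal O(Z_\alpha)^{m'_\alpha}$, where $0\le m'_\alpha\le m_\alpha$. Suppose that $Z'$ is also the zero scheme of a section of a bundle $F$. Dividing that section by $\prod t_\alpha^{m'_\alpha}$ shows:
$$F\otimes\mathcal O(-Z')\text{ has a nowhere vanishing section on }Z_\alpha\text{ whenever }m'_\alpha<m_\alpha.\tag{3.2}$$

**Lemma 3.1 (cutting).** *Let $V$ be admissible on $Z$. Let $Z'\subset Z$ be the zero scheme of a section of $F$, and assume that $Z'$ is monomial over $T$. Then $[Z',V\oplus F]=e(F)[Z,V]$ in $\Omega_*(Z)$.*

*Proof.* Let $\nu'$ be the series attached to $Z'$. On a component of $Z^0$, either $Z'$ is everything and the claim is clear, or $Z'$ is a divisor. In the second case $\mathcal O(Z')$ is a subbundle of $F$, so $e_{\nu'}(F)$ acts as zero, and the claim follows.

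On $Z^1$, the right side minus the left side is
$$-\big\langle e_\nu(V)\,(e(F)-e_{\nu'}(F))\big\rangle-\big\langle e_{\nu'}(F)\,(e_\nu(V)-e_{\nu'}(V))\big\rangle.$$
The first term vanishes by (3.1). In the second, $e_\nu(V)-e_{\nu'}(V)$ lies in the ideal generated by the $u_\alpha$ with $m'_\alpha<m_\alpha$. So that term vanishes by (3.2). ∎

Let $T'$ be smooth, connected and quasi-projective. Call $h:T'\to T$ *adapted* to finitely many closed subschemes of $T$ if each inverse image is either $T'$ or an effective divisor supported on one fixed snc divisor of $T'$. If a smooth divisor $D$ is among these subschemes, define $D\cdot T'\in\Omega_*(h^{-1}D)$ to be $c_1(\mathcal O(D))1_{T'}$ in the first case and the divisor class of $h^{-1}D$ in the second.

Suppose that $Z=Z^1$ and that $h$ is adapted to the $B_i$. Then $Z_{T'}=Z\times_TT'$ is monomial over $T'$. Let $Z_\alpha\cdot T'$ be the restriction of $B_{i(\alpha)}\cdot T'$ to the open subscheme $Z_\alpha\times_TT'$ of $h^{-1}B_{i(\alpha)}$.

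**Lemma 3.2 (base change).** *In this situation, let $V$ be admissible and write $e(V)-e_\nu(V)=\sum a_\alpha u_\alpha$. Then*
$$[Z_{T'},V]=\sum a_\alpha\,(Z_\alpha\cdot T')\quad\text{in }\Omega_*(Z_{T'}).$$

*Proof.* On $(Z_{T'})^0$ we have $Z_\alpha\cdot T'=c_1(\mathcal O(Z_\alpha))1$ in both cases of the definition. The sum there is $(e(V)-e_\nu(V))1=e(V)1$, by (3.1).

On $(Z_{T'})^1$, let $u'_\beta$ be the variables attached to the components. Let $r_{\alpha\beta}$ be the multiplicities of $Z_\alpha\times_TT'$ along them, and put $v_\alpha=\boxplus_\beta[r_{\alpha\beta}]u'_\beta$. Then $u_\alpha$ acts as $v_\alpha$, we have $Z_\alpha\cdot T'=\langle v_\alpha\rangle$, and $\nu(v)$ is the series attached to $(Z_{T'})^1$. By linearity the sum is $\langle e(V)-e_{\nu(v)}(V)\rangle$. ∎

Now let $P$ be smooth, and let $Z$ be the zero scheme of a section $s$ of a direct sum $F$ of line bundles on $P$. Suppose that $P\to T$ is smooth near $Z$, and that $g:Z\to T$ is monomial with $Z^0=\emptyset$.

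Locally, $Z$ is a section of $P\to T$ over a divisor $t^a=0$, where the $t_i$ are equations of components of $B$. Its ideal is therefore $(y_1,\dots,y_n,t^a)$, with the $y_i$ relative étale coordinates. So $Z$ is regularly embedded, its normal bundle $N_Z$ is a subbundle of $F|_Z$, and there is an exact sequence
$$0\to T_{P/T}|_Z\to N_Z\to N_g\to0.$$
In particular, $V=F|_Z/T_{P/T}|_Z$ is admissible.

**Proposition 3.3 (excess formula).** *The image of $[Z,V]$ in $H_*(P)$ is $e(F)1_P$.*

*Proof.* We induct on $\sum m_\alpha$. The case $Z=\emptyset$ is Lemma 2.3. Otherwise choose a component $C=Z_\alpha$, and put $u=u_\alpha$, $\rho=\nu\boxminus u$ and $\mathcal E=F|_Z/N_Z$.

Let $b:\tilde P\to P$ be the blow-up of $C$, with exceptional divisor $E$. The section $s$ induces a section $\tilde s$ of $\tilde F=b^*F(-E)$. Locally $C$ has ideal $(y,t_1)$, with $a_1\ge1$. In the $y_i$-charts, $\tilde s$ has no zero. The $t_1$-chart is smooth over $T$ with relative coordinates $y'=y/t_1$, and there $\tilde s$ has zero ideal $(y',t^a/t_1)$.

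So the induction hypothesis applies to $\tilde s$. Its zero scheme $\tilde Z$ is identified with the subscheme of $Z$ obtained by lowering $m_\alpha$ by one, and $\mathcal O(E)=\mathcal O(Z_\alpha)$ on $\tilde Z$. The map $b^*I_Z\to I_{\tilde Z}(-E)$ induces a surjection between conormal bundles of equal rank, so $N_{\tilde Z}=N_Z(-E)$. By (3.1),
$$b_*[\tilde Z,\tilde V]-[Z,V]=\langle e_u(\mathcal E)\rho-e(\mathcal E)\nu\rangle.\tag{3.3}$$

Put $f(z)=e_z(F)$, so that $e(\tilde F)=f(c_1(\mathcal O(E)))$. Let $n_i$ be the Chern roots of the normal bundle of $C$. Since $C$ is quasi-projective, classes supported over $C$ can be computed in $\Omega$. Lemmas 2.4 and 2.2 and (Sect) give
$$b_*(e(\tilde F)1_{\tilde P})-e(F)1_P=\kappa\,[C],$$
where
$$\kappa=f(0)\,I\Big(\frac{\boxminus z}{z};n,0\Big)+I\Big(\frac{f(z)-f(0)}z;n\Big)
=\sum_i\frac{f(n_i)}{n_i\prod_{j\ne i}(n_j\boxminus n_i)}-\frac{f(0)}{\prod_jn_j}.$$
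Let $\tau_j$ be the roots of $T_{P/T}|_C$. The $n_i$ are the $\tau_j$ and $u$, and on $C$ we have
$$f(z)=e_z(\mathcal E)\,(\nu\boxminus z)\prod_j(\tau_j\boxminus z).$$
We simplify $\kappa$ as a series in independent variables, with $\nu=\rho\boxplus u$. Since $f(\tau_j)=0$, we get $\kappa=(e_u(\mathcal E)\rho-e(\mathcal E)\nu)/u$. So $\kappa[C]$ equals (3.3), and the induction is complete. ∎

## 4. Proof of Theorem A

Assume that $k$ is perfect and satisfies (Alt$_\ell$). Localize all groups and coefficients at $\ell$.

The condition passes to algebraic extensions: descend the data to a finite extension, alter, base change, and choose a component of degree prime to $\ell$. A finite field has a $\mathbb Z_q$-extension for any prime $q\ne\ell$. So by Lemma 2.1(b) we may assume that $k$ is infinite.

A *chart* of a smooth scheme $Y$ consists of:

- a smooth connected projective $T$, of dimension $M$, with an snc divisor;
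- a bundle $F=\bigoplus_{j=1}^ML_j\boxtimes Q_j$ on $Y\times T$, where $L_j,Q_j$ are line bundles and the intersection number $(Q_1\cdots Q_M)$ is prime to $\ell$;
- a section of $F$ whose zero scheme $Z$ is monomial over $T$, with $Z^0=\emptyset$.

**Lemma 4.1.** *Given finitely many closed subschemes $K\subset Y$, there is a chart for which every $Z\times_YK$ is also monomial over $T$.*

*Proof.* Cover $Y$ by finitely many connected affine open sets $U$, and choose generators of their coordinate rings. List all these generators, together with the zero function, as rational functions $f_1,\dots,f_M$ on $Y$, extended by zero to other components.

Let $L_j$ be the line bundle of the polar divisor of $f_j$. It has sections $1$ and $f_j$. On $Y\times(\mathbb P^1)^M$, with coordinates $[X_j:X'_j]$, consider the sections $1\otimes X_j-f_j\otimes X'_j$ of $L_j\boxtimes\mathcal O_j(1)$. Let $Z_0$ be their common zero scheme.

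Over $U$, the equations for the generators of $\mathcal O(U)$ say that $X_j/X'_j=f_j$. Hence $Z_0\times_YU\to(\mathbb P^1)^M$ is an immersion. It is not dominant, because of the zero function. The same holds for each $Z_0\times_Y(U\cap K)$.

Blow up $(\mathbb P^1)^M$ along the product of the ideals of the schematic closures of these immersions. Apply (Alt$_\ell$) to this blow-up and its exceptional divisor. Pulling back to the resulting $T$ gives the chart. ∎

For a chart put $V=F|_Z/T_Y|_Z$, and let $\theta\in R(Y)$ be obtained by substituting $x_j=c_1(L_j)$ in
$$(T\to\operatorname{Spec}k)_*\prod_j(x_j\boxplus c_1(Q_j))1_T\in\Omega_*(k)[[x_1,\dots,x_M]].$$
By Lemma 2.1(a), the constant term is $(Q_1\cdots Q_M)$, so $\theta$ is invertible. The same series acts on $\hat\Omega_*(Y)$. For $\gamma\in H_*(Y)$ we have
$$\mathrm{pr}_{Y*}\big(e(F)(\gamma\times1_T)\big)=\theta\gamma.\tag{4.1}$$
Define
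$$d(Y)=\theta^{-1}\,\mathrm{pr}_{Y*}[Z,V]\in\Omega_*(Y).$$
Proposition 3.3 and (4.1) show that, for every chart,
$$\phi(d(Y))=1_Y,\qquad\text{and}\qquad d(Y)=1_Y\text{ if }Y\text{ is quasi-projective}.\tag{4.2}$$

Let $D\subset Y$ be a smooth divisor with $Z_D=Z\times_YD$ monomial. The chart restricts to a chart of $D$ with the same $\theta$. The class of $F/T_D$ in $K^0(Z_D)$ is $V+\mathcal O(D)$, so for the restricted chart
$$d(D)=\theta^{-1}\,\mathrm{pr}_{D*}[Z_D,V\oplus\mathcal O(D)].\tag{4.3}$$

To prove that $d(Y)$ is independent of the chart, we need a moving lemma that keeps track of supports.

**Proposition 4.2 (moving).** *Let $W$ be smooth and quasi-projective, with finitely many given closed subschemes. There are finitely many proper adapted maps $h_j:W_j\to W$ and operators $G_j$ on $W_j$ such that*

1. $1_W=\sum_jh_{j*}G_j1_{W_j}$ *in $\Omega_*(W)$;*
2. $1_D=\sum_jh_{j*}G_j(D\cdot W_j)$ *in $\Omega_*(D)$, for each smooth divisor $D$ among the given subschemes.*

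*Proof.* Take a chart of $W$ as in Lemma 4.1. Let $W_j$ be the components of its zero scheme $Z$. Each given subscheme pulls back to the zero scheme of a monomial in the $t_j$, so the maps $W_j\to W$ are adapted. Write $e(V)-e_\nu(V)=\sum a_ju_j$ and set $G_j=\theta^{-1}a_j$. Then (1) is (4.2).

By (4.2) and (4.3), statement (2) will follow from
$$[Z_D,V\oplus\mathcal O(D)]=\sum_ja_j\,(D\cdot W_j)\quad\text{in }\Omega_*(Z_D).\tag{4.4}$$
Let $m'_j$ and $\nu'$ be the multiplicities and the series of $Z_D$. Put
$$J=\{j:m'_j>0\},\qquad J'=\{j:m'_j<m_j\},\qquad z=c_1(\mathcal O(D)),\qquad a=\sum_{j\in J}a_ju_j.$$
Let $\mathfrak a$ and $\mathfrak a'$ be the ideals of $R(Z)[[u]]$ generated by the variables indexed by $J$ and by $J'$. As before, $u_j\mapsto[W_j]$ defines a linear map $\langle\ \rangle_D:\mathfrak a\to\Omega_*(Z_D)$.

For $j\in J$ we have $D\cdot W_j=\langle zu_j\rangle_D$. For $j\notin J$, the inverse image of $D$ is the divisor $\sum_{i\in J}m'_i(W_i\cap W_j)$. If $\nu'=\sum_{i\in J}b_iu_i$, its divisor class is $\sum b_i[W_i\cap W_j]=\langle\nu'u_j\rangle_D$. Since $e_\nu(V)$ acts as zero, the right side of (4.4) is
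$$\langle az+(e(V)-a)\nu'\rangle_D.$$
With $\mu=\mu(z,\nu')$, the left side is $\langle e(V)z-e_{\nu'}(V)(z-\nu')\mu\rangle_D$.

Now $1-\mu\in\mathfrak a$, and $e_\nu(V)$ acts as zero. So the difference of the two sides is $(z-\nu')\langle c\rangle_D$, where
$$c=e(V)-a-e_{\nu'}(V)\mu-e_\nu(V)(1-\mu).$$
Modulo $\mathfrak a$ we have $a=\nu'=0$ and $\mu=1$. Modulo $\mathfrak a'$ we have $\nu'=\nu$ and $a=e(V)-e_\nu(V)$. Thus $c\in\mathfrak a\cap\mathfrak a'$.

This intersection is generated by the $u_j$ with $j\in J\cap J'$ and the $u_iu_j$ with $i\in J$, $j\in J'$, $i\ne j$. Hence $\langle c\rangle_D$ is a sum of classes pushed forward from $Z_D\cap W_j$ with $j\in J'$. On these $W_j$ we have $\mathcal O(D)\cong\mathcal O(Z_D)$ by (3.2), so $z-\nu'$ acts as zero. This proves (4.4). ∎

**Proposition 4.3.** *The class $d(Y)$ does not depend on the chart.*

*Proof.* Take two charts, indexed by $i=1,2$, and put $W=T_1\times T_2$ with the product snc divisor $B$. Let $Z_i\subset Y\times W$ denote the pull-backs of the two zero schemes. They are monomial over $W$.

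Cover $Z_{12}=Z_1\cap Z_2$ by finitely many open sets that are immersed in $W$. Apply Proposition 4.2 to their schematic closures and to the components of $B$. Then $Z_1$, $Z_2$ and $Z_{12}$ all become monomial over each $W_j$.

Each component $Z_\alpha$ of $Z_1$ is open in a component of $B$. Restricting Proposition 4.2(2) to it gives $1_{Z_\alpha}=\sum_jh_{j*}G_j(Z_\alpha\cdot W_j)$. By Lemma 3.2,
$$[Z_1,V_1]=\sum_jh_{j*}G_j[(Z_1)_{W_j},V_1].$$
Lemma 3.1 now gives, in $\Omega_*(Y\times W)$,
$$e(F_2)[Z_1,V_1]=\sum_jh_{j*}G_j[(Z_{12})_{W_j},V_1\oplus F_2].$$
The class of $V_1\oplus F_2$ is $F_1+F_2-T_Y$, so the right side is symmetric in the two charts. Hence $e(F_2)[Z_1,V_1]=e(F_1)[Z_2,V_2]$.

By Lemma 3.2, $[Z_1,V_1]$ is the external product of the class of the first chart with $1_{T_2}$, and similarly for $[Z_2,V_2]$. Pushing forward to $Y$ and using (4.1) gives $\theta_2\theta_1d_1(Y)=\theta_1\theta_2d_2(Y)$. ∎

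**Lemma 4.4.** *If $L_1,\dots,L_r$ are line bundles on a scheme $S$ of dimension less than $r$, then $\prod c_1(L_i)$ acts as zero on $\Omega_*(Y)$ for every $Y\to S$.*

*Proof.* We induct on $\dim S$. It suffices to treat $1_W$ for a smooth connected quasi-projective $W\to S$, and we may take $S$ integral. By Chow's lemma [RG, I, §5.7], the blow-up of $S$ along some closed subscheme $K\subsetneq S$ is quasi-projective.

By Proposition 4.2(1), we may assume that the inverse image of $K$ is $W$ or a Cartier divisor. In the first case, apply the induction hypothesis to $K$. In the second, $W$ maps to the blow-up, so we may assume that $S$ is quasi-projective. By (FGL) we may then take the $L_i$ very ample. General sections have no common zero, and Lemma 2.3 applies. ∎

*End of the proof of Theorem A.* Define, $\mathbb L$-linearly,
$$\delta[f:Y\to X,L_1,\dots,L_r]=f_*\,c_1(L_1)\cdots c_1(L_r)\,d(Y).$$
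This respects (Dim) by Lemma 4.4. It respects (FGL), which is an identity of operators on $\Omega_*(Y)$. For (Sect), choose a chart with $Z_D$ monomial. Then (4.3) and Lemma 3.1 show that $d(D)$ pushes forward to $c_1(\mathcal O(D))d(Y)$.

So $\delta$ is a homomorphism $\hat\Omega_*(X)\to\Omega_*(X)$. By (4.2) it is a two-sided inverse of $\phi_X$ after localization at $\ell$. Gabber's theorem allows every $\ell\ne p$, which gives the statement over $\mathbb Z[1/p]$. ∎

## 5. Proof of Theorem B

Choose $a\in k\setminus k^p$. Let $b_1,b_2\in\mathbb P^1$ be the closed points defined by $g_1=t^p-a$ and $g_2=t^p-a-1$. The two sections of $\mathbb P^1\times\mathbb P^2\to\mathbb P^1$ given by
$$C_1:t\mapsto[1:0:0],\qquad C_2:t\mapsto[1:g_1g_2:0]$$
meet exactly over $b_1$ and $b_2$.

We follow Hironaka's construction [Ha, Appendix B, 3.4.1]. Over $\mathbb P^1\setminus\{b_2\}$, blow up $C_1$ and then the strict transform of $C_2$. Over $\mathbb P^1\setminus\{b_1\}$, use the opposite order. The results glue to a proper threefold $Y$. Every centre is a section of a smooth morphism, so $Y\to\mathbb P^1$ is smooth and the blow-ups commute with passage to fibres.

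The fibre $Y_{b_i}$ is a plane blown up at a rational point and then at a rational point of the exceptional curve. Let $l_i$ be the strict transform of the first exceptional curve. Let $E_j$ be the prime exceptional divisor dominating $C_j$. The degree of $E_j$ on $l_i$, over $k(b_i)$, is $-1$ if $i=j$ and $1$ otherwise.

The group $\operatorname{Pic}Y$ is generated by $E_1$, $E_2$ and $\operatorname{Pic}(\mathbb P^1\times\mathbb P^2)$. Both fields $k(b_i)$ have degree $p$ over $k$. Hence $l_1+l_2$ is numerically trivial.

Suppose $f:W\to Y$ is surjective, with $W$ smooth, connected and projective of dimension $r+3$.

*The fibres $W_{b_i}$ are regular.* Choose a derivation $\partial$ of $k$ with $\partial a=1$. By smoothness it extends to each local ring of $W$. Since $\partial g_i=-1$, the element $g_i$ does not lie in the square of the maximal ideal.

*Every irreducible component of $W_{b_i}$ dominates $Y_{b_i}$.* Let $W\to Y'\to Y$ be the Stein factorization. Each connected component of the Cartier divisor $Y'_{b_i}$ has dimension two and is finite over $Y_{b_i}$, so it surjects onto $Y_{b_i}$. The inverse images of these components are the connected components of $W_{b_i}$. These are irreducible by regularity.

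It follows that $f^{-1}(l_i)$ is nonempty of pure codimension two in $W$. So $f^*[l_i]$ is a nonzero effective cycle. For an ample class $\eta$ on $W$, the projection formula gives
$$f_*(\eta^{r+1})\cdot(l_1+l_2)=\eta^{r+1}\cdot f^*[l_1+l_2]>0.$$
This contradicts numerical triviality.

Consequently $\Omega_3(Y)$ and $\omega_3(Y)$ map to zero in $CH_3(Y)=\mathbb Z$. Both $\hat\Omega_3(Y)$ and $\hat\omega_3(Y)$ map compatibly to $CH_3(Y)$, and $1_Y$ maps to $1$. (Double point relations hold in Chow groups because fibres are rationally equivalent and the $\mathbb P^1$-bundle term pushes forward to zero.) ∎

## 6. Proof of Theorem C

Injectivity holds over every field [LM, §4.3]: Chern numbers give a map $\Omega_*(k)\to\mathbb Z[b_1,b_2,\dots]$ whose restriction to $\mathbb L$ is Lazard's embedding.

We prove surjectivity after localizing at an arbitrary prime $\ell$. By Lemma 2.1(b), we may assume that $k$ is infinite and, if $\ell\ne p$, that it contains the $\ell$th roots of unity. Put
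$$A_*(X)=\big(\Omega_*(X)/\mathbb L_{>0}\Omega_*(X)\big)_{(\ell)}.$$
In this theory $c_1$ is additive. By Lemma 2.2, $[Y\times\mathbb P^d\to Y]=0$ for $d>0$.

Since $\Omega_0(k)=\mathbb Z$, induction on the degree reduces the theorem to $A_n(k)=0$ for $n>0$. Fix such an $n$. The group $A_n(k)$ is generated by classes $[Y]$ of smooth connected projective $n$-folds. We show that it is killed by $n!$ and is $\ell$-divisible. Together these force it to vanish.

### Bounded torsion

**Lemma 6.1.** $n!\,[Y]=0$ *in $A_n(k)$.*

*Proof.* We follow the proof of Riemann–Roch without denominators [Fu, §15.3]. By general projection, embed $Y$ in $P=\mathbb P^{2n+1}$, with normal bundle $N$ of rank $c=n+1$. On $M=\mathrm{Bl}_{Y\times0}(P\times\mathbb P^1)$ we have
$$[P\times\infty]=[\mathrm{Bl}_YP]+[\mathbb P(N\oplus\mathcal O)]\quad\text{in }A_*(M).$$
Let $\gamma\in K^0(M)$ be the class of the structure sheaf of the strict transform of $Y\times\mathbb P^1$. Apply $c_c(\gamma)$ to this relation and push forward to $\operatorname{Spec}k$.

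Since $K^0(P)$ is generated by line bundles, the left side gives a multiple of $[\mathbb P^n]=0$. The restriction of $\gamma$ to $\mathrm{Bl}_YP$ is zero.

On $\mathbb P(N\oplus\mathcal O)$, the Koszul complex gives $\gamma=\sum(-1)^i\Lambda^iQ^\vee$, where $Q$ is the universal quotient bundle. The formal Chern character of this class begins with $c_c(Q)$. Newton's identities therefore give the universal integral identity
$$c_c(\gamma)=(-1)^{c-1}(c-1)!\,c_c(Q).$$
Finally, $c_c(Q)1=\sum_jc_{c-j}(N)(-\zeta)^j1$ pushes forward to $1_Y$ by Lemma 2.2. ∎

### Intersection classes on orbifolds

Put $w=(\ell-1)!$, a unit in $\mathbb Z_{(\ell)}$. By an *orbifold* we mean a smooth equidimensional $\mathbb G_m$-scheme $U$ such that:

- all geometric stabilizers lie in $\mu_w$;
- there is an affine invariant map $U\to\bar U$ to a projective scheme with $\mathcal O_{\bar U}=\mathcal O_U^{\mathbb G_m}$.

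Its dimension is defined to be $\dim\bar U=\dim U-1$. Line bundles on $U$ are equivariant and are written additively. Let $\xi$ be the line bundle whose invariant sections are the functions of degree one.

The geometric fibres of $U\to\bar U$ are, as sets, single orbits. So locally on $\bar U$ there is a homogeneous unit of degree $w$. Hence $wL$ descends to $\bar U$ for every line bundle $L$. Where the stabilizer is trivial, $U\to\bar U$ is a torsor and $\bar U$ is smooth.

Smooth invariant divisors in $U$ are orbifolds. So is $U\times\mathbb P^1$, with the diagonal action that scales $\mathbb P^1$. Indeed, the homogeneous unit makes every point semistable relative to $\bar U$, so the quotient is projective over $\bar U$.

**Lemma 6.2.** *For each orbifold $U$ of dimension $n+r$ there is a symmetric multilinear function $\{U;L_1,\dots,L_r\}\in A_n(k)$ such that:*

(a) $\{U;\mathcal O(D),L_2,\dots,L_r\}=\{D;L_2,\dots,L_r\}$ *for a smooth invariant divisor $D$;*

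(b) *if the action is free, its value is the class $[\bar U,L_1,\dots,L_r]$.*

*Proof.* As in [KV], we move the stabilizers into high codimension. Let $m=n+2$ and $s=r+m$. Let $P$ be the quotient of $U\times(\mathbb P^1)^m$. It has dimension $n+s$. The action is free, and $P$ is smooth, away from the image $\Sigma$ of $U\times\{0,\infty\}^m$. Note that $\dim\Sigma=s-2$.

Let $M_1,\dots,M_s$ be very ample on $P$. Call a tuple of sections *good* if each subtuple of length $s-1$ or $s$ cuts out a smooth scheme of the expected dimension, disjoint from $\Sigma$. By Bertini and properness, good tuples form a dense open set.

A good tuple defines a class in $A_n(k)$. This class is the push-forward of $c_1(M_i)1_W$, where $W$ is cut out by all sections but the $i$th. So it is unchanged when one section is changed. Any two good tuples can be joined to a common general tuple through good tuples, by changing one section at a time. Hence the class depends only on the $M_i$.

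The same formula shows that the class is additive in each $M_i$. It therefore extends to a symmetric multilinear function $(M_1,\dots,M_s)$ on $\operatorname{Pic}P$. Let $O_i$ be the divisor where the $i$th coordinate of $(\mathbb P^1)^m$ is zero, and put
$$\{U;L_1,\dots,L_r\}=w^{-s}\,(wL_1,\dots,wL_r,wO_1,\dots,wO_m).$$

For (a), let $P_D\subset P$ be the quotient attached to $D$. For very ample $M_2,\dots,M_s$, a general complete intersection $W$ meets $P_D$ transversally. By (Sect), $(wD,M_2,\dots,M_s)=w[W\cap P_D]$. This is $w$ times the value of $(M_2,\dots,M_s)$ on $P_D$, and (a) follows by multilinearity.

For (b), $P$ is smooth and the $O_i$ cut out a copy of $\bar U$ transversally. Apply (Sect). ∎

We write products of line bundles inside the braces for lists of arguments.

A *weighted cone* on a smooth projective $Y$ is a graded $\mathcal O_Y$-algebra $\mathcal S$ that is locally polynomial on $r\ge1$ generators of degrees $w_1,\dots,w_r\in\{1,\dots,\ell-1\}$. The complement $E(\mathcal S)$ of the vertex section in $\operatorname{Spec}\mathcal S$ is an orbifold, with quotient $\operatorname{Proj}\mathcal S$.

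**Lemma 6.3.** *If $\dim Y=n$, then $w_1\cdots w_r\,\{E(\mathcal S);\xi^{r-1}\}=[Y]$.*

*Proof.* Call $\mathcal S$ *flagged* if each graded piece of $\mathcal S_+/\mathcal S_+^2$ has a full flag. For a flagged cone on $Y'$, with $\dim Y'=n-d$ and $0\le d<r$, we first prove
$$w_1\cdots w_r\,\{E(\mathcal S);\xi^{r-1-d}\}=[Y'\times\mathbb P^d]\tag{6.1}$$
by induction on $\dim Y'$.

Let $E^+=E(\mathcal S[x_0,\dots,x_d])$, with each $x_i$ of degree one. Cutting by the $x_i$ gives $\{E(\mathcal S);\xi^{r-1-d}\}=\{E^+;\xi^r\}$.

We can instead cut by the generators of $\mathcal S$. In the lowest generator degree $w_a$, the first line $L_a$ of the flag is a subbundle of $\mathcal S_{w_a}$. It defines a smooth divisor of class $w_a\xi-L_a$, and $\mathcal S/(L_a)$ is again flagged. After $r$ such steps, Lemma 6.2 gives
$$\Big\{E^+;\prod_a(w_a\xi-L_a)\Big\}=[Y'\times\mathbb P^d].$$
Expand the product. By Bertini, a term with $i>0$ factors $L_a$ is a combination of classes $\{E^+|_{Y''};\xi^{r-i}\}$, with $Y''\subset Y'$ smooth of codimension $i$ or empty. By induction each is a multiple of $[Y''\times\mathbb P^{d+i}]=0$. This proves (6.1).

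For general $\mathcal S$, consider
$$[Y'\to Y,L_1,\dots,L_s]\longmapsto\{E(\mathcal S_{Y'});\xi^{r-1}L_1\cdots L_s\}.$$
By Lemma 6.2 this respects (Sect) and additivity. It also respects (Dim): reduce to very ample bundles on the base of the smooth map, and cut that base by smooth divisors until it is empty. So it defines a homomorphism $A_n(Y)\to A_n(k)$.

By Lemma 2.5 and Bertini, $1_Y$ is a combination of cycles $[Y'\to Y]$ of dimension $n$ on which $\mathcal S$ is flagged. Apply the homomorphism and use (6.1) with $d=0$. ∎

### Divisibility

**Lemma 6.4.** *For each smooth connected projective $Y$ of dimension $n$, there are a weighted cone $\mathcal S$ on $Y$ and an orbifold $U$ containing $E=E(\mathcal S)$ as an invariant divisor, such that $\mathcal O(E)$ is divisible by $\ell$ in the equivariant Picard group.*

*Proof for $\ell\ne p$.* Let $\mu_\ell\cong\mathbb Z/\ell$ permute the factors of $Y^\ell$ cyclically, with quotient $q:Y^\ell\to S$. Decompose $q_*\mathcal O=\bigoplus_{i=0}^{\ell-1}\mathcal O_i$ into eigensheaves. Let $\mathcal R\subset q_*\mathcal O[s^{\pm1}]$ be the $\mathcal O_S$-subalgebra generated by
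$$\sigma=s^{-\ell}\quad\text{and}\quad\mathcal O_is^i\quad(1\le i<\ell),$$
graded by the exponent of $s$. Put $U=\operatorname{Spec}\mathcal R\setminus V(\mathcal R_{>0})$.

The quotient of $U$ is $\operatorname{Proj}\mathcal R_{\ge0}$, which is projective over the projective scheme $S$. At each point of $U$, some function of degree $i$ with $1\le i<\ell$ is nonzero. So the stabilizers lie in $\mu_w$.

Away from the diagonal, $q$ is a $\mu_\ell$-torsor. There $U\to S$ is a $\mathbb G_m$-torsor and $\sigma$ is invertible.

Near a point of the diagonal, étale coordinates on $Y$ give an equivariant étale map to $(\mathbb A^n)^\ell$. After shrinking, this map preserves stabilizers, so it is the base change of an étale map of quotients. We may therefore compute on $(\mathbb A^n)^\ell$.

Choose linear coordinates $x_{a,i}$ of character $i$, for $1\le a\le n$ and $0\le i<\ell$. Give $x_{a,i}$ weight $i$. A monomial of character $i$ has weight $i+\ell j$ with $j\ge0$. It follows that $\mathcal R$ is the polynomial ring on $\sigma$ and the $x_{a,i}s^i$.

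Thus $U$ is smooth, and $\mathcal S=\mathcal R/(\sigma)$ is a weighted cone on $Y$. The divisor $\sigma=0$ is $E(\mathcal S)$, and its class is $-\ell\xi$.

*Proof for $\ell=p$.* Let $\operatorname{Spec}\mathcal S$ be the scheme of jets $\operatorname{Spec}k[x]/(x^p)\to Y$. Étale coordinates on $Y$ show that $\mathcal S$ is a weighted cone with $n$ generators in each degree $1,\dots,p-1$. The scheme $E$ parametrizes nonconstant jets.

The group $\Gamma=\alpha_p\rtimes\mathbb G_m$ of substitutions $x\mapsto ax+b$, with $b^p=0$, acts on $E$ and on $\mathbb P^1$. No nonzero vector field $(ax+b)\,d/dx$ kills a nonconstant element of $\bar k[x]/(x^p)$. So the geometric stabilizers of $\Gamma$ on $E$ are étale. They therefore lie in $\Gamma_{\rm red}=\mathbb G_m$, and hence in $\mu_w$. In particular, $\alpha_p$ acts freely.

Put $U=(E\times\mathbb P^1)/\alpha_p$. It is smooth, since it has a faithfully flat cover by a smooth scheme. The stabilizers of $\mathbb G_m=\Gamma/\alpha_p$ on $U$ are the images of those of $\Gamma$ on $E\times\mathbb P^1$, so they lie in $\mu_w$.

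Let $P$ be the projective quotient of $E\times\mathbb P^1$ by $\mathbb G_m$. The $\Gamma$-invariant functions form a subalgebra of $\mathcal O_P$ containing $k\cdot\mathcal O_P^p$. They define the quotient $\bar U$, which is finite over the Frobenius twist $P^{(p)}$ and hence projective. So $U$ is an orbifold.

The $\Gamma$-invariant Cartier divisors $\{x^p=0\}$ and $\{x=\infty\}$ of $E\times\mathbb P^1$ descend to divisors $D_0$ and $D_\infty$ on $U$. We have $D_0=(E\times\alpha_p)/\alpha_p\cong E$ equivariantly. The rational function $x^p$ descends to $U$, is homogeneous of degree $\pm p$, and has divisor $D_0-pD_\infty$. Hence $\mathcal O(D_0)=p(\mathcal O(D_\infty)\pm\xi)$. ∎

Lemmas 6.2, 6.3 and 6.4 give
$$[Y]=w_1\cdots w_r\,\{U;\mathcal O(E)\,\xi^{r-1}\}\in\ell A_n(k).$$
So $A_n(k)$ is $\ell$-divisible. By Lemma 6.1 it is zero. This proves Theorem C. ∎
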